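# A short proof of the Bonk–Kleiner theorem on hyperbolic groups with 2-sphere boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonk and Kleiner proved that a hyperbolic group with 2-sphere boundary acts geometrically on $\mathbb H^3$ if the Ahlfors regular conformal dimension $Q$ of its boundary is attained. The case $Q=2$ was known earlier, so the task is to exclude $Q>2$. We do this by magnifying a single rectifiable arc. No Loewner spaces, weak tangents or foliations appear. We also prove directly the cases of the theorems of Tyson and Keith–Laakso that we need.

## 1. Introduction

The *Ahlfors regular conformal dimension* of a metric space is the infimum of the numbers $Q$ for which it is quasisymmetric to an Ahlfors $Q$-regular space.

**Theorem** (Bonk–Kleiner [3, Theorem 1.1]). *Let $G$ be a Gromov hyperbolic group whose boundary is homeomorphic to $S^2$. If the Ahlfors regular conformal dimension of $\partial G$ is attained, then $G$ acts discretely, cocompactly and isometrically on $\mathbb H^3$.*

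### Known proofs

I know of three proofs. The first two obtain a curve family of positive $Q$-modulus from the theorems of Keith–Laakso [9] and Tyson [15].

* Bonk and Kleiner [3] prove a uniform modulus bound for pairs of balls. An infinite path construction upgrades it to the Loewner property, and they then apply the uniformization theorem of [1].
* Haïssinsky and Pilgrim [6] show that $Q=2$ if two "thick" curves cross. Otherwise they construct an invariant foliation, which is impossible for a group. This requires proving that weak tangents are planes, by way of Claytor's embedding theorem. The group case is sketched in their appendix.
* A 2026 preprint of OpenAI [13] proves Cannon's conjecture, that is, the Theorem without the attainment hypothesis. It builds a limit function from unbounded combinatorial moduli. It then excludes exponential growth by a double magnification, and subexponential growth by a probability flow on a tree. That stronger result is neither used nor reproved here.

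### What is new

The main new step is Lemma 5. When $Q>2$, magnifying one thick rectifiable arc produces two open sets that are joined only by a family of modulus zero. This step replaces both the Loewner theorem of [3] and the planar tangents and foliation of [6]. It needs no quantitative lower bound on modulus.

A reader who accepts the Keith–Laakso and Tyson inputs of [3] and [6] needs only Lemma 1, the elementary facts in §2.2, and §3.

We do not assume those inputs, however. Lemma 3 proves the required case of Tyson's theorem. Section 4 proves the required case of the Keith–Laakso theorem, by iterating an averaging operator.

Beyond classical analysis, plane topology and the basic properties of the boundary action, we quote two results. Both predate [3].

**(F1)** [2, Theorem 1.1, with $n=2$]. *Suppose a group acts uniformly quasi-Möbius on a compact Ahlfors 2-regular space of topological dimension 2, and cocompactly on distinct triples. Then the action is quasisymmetrically conjugate to an action on $S^2$ by Möbius transformations.*

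**(F2)** [7, Theorem 14.16], [11, Proposition 2.2.6]. *The Ahlfors regular conformal dimension of a compact, doubling, uniformly perfect metric space is at most its Assouad dimension.*

Fact (F1) is the previously known case $Q=2$. It is used only after $Q=2$ has been proved.

### Setting and reduction

Throughout, $(Z,d)$ is a metric space of diameter 1, homeomorphic to $S^2$. Its Hausdorff $Q$-measure $\mu$ satisfies $\mu(B(x,r))\asymp r^Q$ for $0<r\le1$. In particular $Q\ge2$. Balls are open, and
$$[z_1,z_2,z_3,z_4]=\frac{d(z_1,z_3)\,d(z_2,z_4)}{d(z_1,z_4)\,d(z_2,z_3)}.$$
A countable group $G$ acts on $Z$ by homeomorphisms, with three properties.

* **(G1)** There is a homeomorphism $\eta$ of $[0,\infty)$ with $[gz_1,gz_2,gz_3,gz_4]\le\eta([z_1,z_2,z_3,z_4])$ for all $g\in G$ and all distinct $z_i$.
* **(G2)** There is $\delta>0$ such that every triple of distinct points has a $\delta$-separated translate.
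* **(G3)** Every orbit is dense.

These are standard properties of the boundary of a nonelementary hyperbolic group, in any metric quasisymmetric to a visual one [2, 14]. Constants in $\lesssim$ and $\asymp$ depend only on these data unless we say otherwise.

An *arc* is a subset of $Z$ homeomorphic to $[0,1]$. We write $\int_\alpha\rho$ for $\int_\alpha\rho\,d\mathcal H^1$. A family $\Gamma$ of arcs is **null** if some Borel function $\rho\ge0$ in $L^Q(\mu)$ has $\int_\alpha\rho=\infty$ for all $\alpha\in\Gamma$. We call $\rho$ a *witness*. This is Fuglede's form of the condition $\operatorname{Mod}_Q\Gamma=0$.

**Proposition A.** *If $Q>2$, the family of all arcs in $Z$ is null.*

**Proposition B.** *If the family of all arcs in $Z$ is null, then $d$ is quasisymmetric to a metric of Assouad dimension less than $Q$.*

**Proof of the Theorem.** Give $Z=\partial G$ a $Q$-regular metric of diameter 1 that attains the conformal dimension. If $Q>2$, Propositions A and B and (F2) contradict the minimality of $Q$. So $Q=2$.

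By (F1), the boundary action is conjugate to a Möbius action on $S^2$, which extends to an isometric action on $\mathbb H^3$. A hyperbolic group acts properly discontinuously and cocompactly on distinct boundary triples. The map sending a triple to the centre of its ideal triangle is a continuous, proper, equivariant surjection onto $\mathbb H^3$. Hence the action on $\mathbb H^3$ is properly discontinuous and cocompact. ∎

## 2. Preliminaries

### 2.1. Magnification

The first lemma is standard; compare [2, Lemma 5.1].

**Lemma 1.** *There are a homeomorphism $\omega$ of $[0,\infty)$ and constants $c_R>0$ with the following property. For $x\in Z$ and $0<r\le1/4$ there is $g=g_{x,r}\in G$ such that, for all $R\ge1$:*

* **(Z1)** $d(gy,gz)\le\omega(d(y,z)/r)$ *for all $y,z$;*
* **(Z2)** $\operatorname{diam} g(Z\setminus B(x,Rr))\le\omega(2/R)$;
* **(Z3)** $gB(y,r)\supset B(gy,c_R)$ *whenever $d(x,y)\le Rr$.*

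*Proof.* By connectedness there is a triple $T$ consisting of $x$ and points at distances $r$ and $2r$ from $x$. Choose $g$ so that $gT$ is $\delta$-separated. For distinct $y,z\notin T$ put
$$\Delta=\frac{r\,d(y,z)}{(r+d(x,y))(r+d(x,z))}.$$

An open ball of radius $r/2$ contains at most one point of $T$. So there are distinct $b,b'\in T$ with $d(y,b'),d(z,b)\ge r/2$. Then $r+d(x,y)\le7d(y,b')$ and $r+d(x,z)\le 7d(z,b)$, which gives
$$\delta\, d(gy,gz)\le[gy,gb,gz,gb']\le\eta(147\Delta).$$
Now choose distinct $b,b'\in T$ with $d(gy,gb'),d(gz,gb)\ge\delta/2$ instead. Applying (G1) to $g^{-1}$ gives
$$\Delta/4\le[y,b,z,b']\le\eta\big(4\delta^{-2}d(gy,gz)\big).$$
The resulting bounds between $\Delta$ and $d(gy,gz)$ extend to all $y,z$ by continuity.

Put $\omega(t)=\eta(147t)/\delta$. We always have $\Delta\le d(y,z)/r$, which gives (Z1). If $y,z\notin B(x,Rr)$ then $\Delta\le2/R$, which gives (Z2). If $d(x,y)\le Rr$ and $d(y,z)\ge r$ then $\Delta\ge(R+2)^{-2}$, which gives (Z3). ∎

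### 2.2. Null families

A countable union of null families is null. The arcs of infinite length form a null family, and so do the arcs contained in a given set of measure zero. By the Vitali–Carathéodory theorem, a witness can be taken lower semicontinuous and at least 1.

Let $N_r$ be a maximal $r$-separated subset of $Z$. The balls $B_v=B(v,r)$, $v\in N_r$, cover $Z$. Their dilates by any fixed factor have bounded overlap. For a weight $\sigma:N_r\to[0,\infty)$ put
$$\ell_\sigma(\alpha)=\sum_{B_v\cap\alpha\neq\emptyset}\sigma(v),\qquad \hat\sigma=\frac1r\sum_v\sigma(v)\mathbf 1_{2B_v}.$$
An arc of diameter greater than $2r$ that meets $B_v$ has length at least $r$ in $2B_v$. Therefore
$$\int_\alpha\hat\sigma\ge\ell_\sigma(\alpha)\ \text{ if }\operatorname{diam}\alpha>2r,\qquad \int\hat\sigma^p\,d\mu\lesssim r^{Q-p}\sum_v\sigma(v)^p\ \text{ for }p\in\{2,Q\}.\tag{1}$$

We use Mazur's lemma in the following form. A bounded sequence in $L^Q$ has a weak subsequential limit $\tau$. Moreover, there are convex combinations $\tau_k$ of its terms of index at least $k$ such that $\sum_k\|\tau_k-\tau\|_Q<\infty$.

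### 2.3. Invariance of null families

**Lemma 2.** *If $g\in G$ and $B$ is a ball with $\operatorname{diam}g(2B)\le1/4$, then $(\operatorname{diam}gB)^Q\lesssim\mu(gB)$.*

*Proof.* Write $B=B(y,s)$ and choose $b$ with $d(gy,gb)\ge1/2$. Then $b\notin2B$. Suppose $z\notin B$ and $d(gy,gz)\le1/4$. For $y'\in B\setminus\{y\}$,
$$[y,b,y',z]\le\frac{s\,(d(b,y)+d(y,z))}{d(y,z)\,d(b,y)/2}\le3 .$$
Since $d(gb,gz)\ge1/4$, (G1) gives $d(gy,gy')\le4\eta(3)\,d(gy,gz)$. So $gB$ contains a ball about $gy$ of radius $\gtrsim\operatorname{diam}gB$. ∎

**Lemma 3** (a case of Tyson's theorem [15]). *Elements of $G$ take null families to null families.*

*Proof.* Let $\rho$ be a lower semicontinuous witness for $g\Gamma$. We construct a witness for $\Gamma$. On $N_{1/j}$ put
$$\sigma_j(v)=\operatorname{diam}(gB_v)\,\inf_{gB_v}\rho .$$
For large $j$, Lemma 2 gives $\sigma_j(v)^Q\lesssim\int_{gB_v}\rho^Q\,d\mu$. By (1) and bounded overlap, the sequence $\hat\sigma_j$ is bounded in $L^Q$.

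Fix $\alpha\in\Gamma$ and $t>0$. Consider the sets $gB_v$ that meet $g\alpha$ and on which $\rho\ge t$. Their diameters tend uniformly to zero. Since $\{\rho>t\}$ is open, they cover any given compact subset of $g\alpha\cap\{\rho>t\}$ for large $j$. So the sum of their diameters has lower limit at least $\mathcal H^1(g\alpha\cap\{\rho>t\})$. Integrating in $t$ and using Fatou's lemma,
$$\liminf_j\ell_{\sigma_j}(\alpha)\ge\int_{g\alpha}\rho=\infty .$$
Apply Mazur's lemma to $(\hat\sigma_j)$. By (1), $\int_\alpha\tau_k\to\infty$ for each $\alpha\in\Gamma$. Thus $|\tau|+\sum_k|\tau_k-\tau|$ is a witness for $\Gamma$. ∎

## 3. Proof of Proposition A

Write $\Gamma(U,V)$ for the family of arcs that meet both $U$ and $V$. Proposition A follows at once from Lemmas 5 and 6.

The idea that crossing families force $Q=2$ is due to Haïssinsky and Pilgrim [6]. The least-norm vector in the next proof goes back to Cannon, Floyd and Parry [4], and is also used in [13].

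**Lemma 4.** *Let $Q>2$. If every arc of $\Gamma$ meets every arc of $\Gamma'$, then $\Gamma$ or $\Gamma'$ is null. In particular, the arcs through a given point form a null family.*

*Proof.* We may assume both families are nonempty. Fix $r$. For an arc $\alpha$, let $\chi_\alpha\in\mathbb R^{N_r}$ be the indicator of $\{v:B_v\cap\alpha\ne\emptyset\}$. Let $\xi\neq0$ be the point of least Euclidean norm in the convex hull of the finite set $\{\chi_\alpha:\alpha\in\Gamma\}$.

Minimality gives $\ell_\xi(\alpha)=\langle\xi,\chi_\alpha\rangle\ge|\xi|^2$ for $\alpha\in\Gamma$. For $\beta\in\Gamma'$ we have $\langle\chi_\alpha,\chi_\beta\rangle\ge1$ for all $\alpha\in\Gamma$, so $\ell_\xi(\beta)\ge1$. One of the vectors $\xi$ and $\xi/|\xi|^2$ has norm at most 1.

Hence one of the two families, say $\Gamma$, has weights $\sigma_j$ at scales $r_j\to0$ with $\sum_v\sigma_j(v)^2\le1$ and $\ell_{\sigma_j}\ge1$ on $\Gamma$. Since $Q>2$, (1) shows that $\hat\sigma_j$ is bounded in $L^Q$ and tends to 0 in $L^2$. So Mazur's lemma applies with $\tau=0$. For each $\alpha\in\Gamma$ we have $\int_\alpha\tau_k\ge1$ for all large $k$. Thus $\sum_k\tau_k$ is a witness for $\Gamma$. ∎

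**Lemma 5.** *If $Q>2$, there are disjoint nonempty open sets $U^+,U^-$ such that $\Gamma(U^+,U^-)$ is null.*

*Proof.* We may assume that the family of all arcs is not null. The embeddings $[0,1]\to Z$ form a separable metric space in the uniform metric. By Lindelöf's theorem, some embedding of finite length is *thick* in the sense of [3]: none of its neighbourhoods is a null family. Let $\alpha$ be its image.

*Step 1: a point where $\alpha$ does not fold back.* Parametrize $\alpha$ by arclength. The function $f(t)=d(\alpha(0),\alpha(t))$ is Lipschitz and nonconstant, so $f'(t_0)\ne0$ at some interior point $t_0$. For $s\le t_0\le t$ close to $t_0$,
$$d(\alpha(s),\alpha(t))\ge|f(t)-f(s)|\ge\tfrac12|f'(t_0)|\,(t-s).$$
For the other pairs $s\le t_0\le t$, the left side is bounded below by compactness. So the point $x=\alpha(t_0)$ cuts $\alpha$ into two arcs $\alpha_1,\alpha_2$ such that, for some constant $K$,
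$$d(y_1,x)\le K\,d(y_1,y_2)\qquad\text{for all }y_1\in\alpha_1,\ y_2\in\alpha_2.\tag{2}$$

By the Schoenflies theorem, identify $Z$ topologically with $\mathbb C\cup\{\infty\}$ so that $\alpha_1=[-2,0]$ and $\alpha_2=[0,2]$. Let $D$ be the open square $(-1,1)^2$. Let $D^+$ and $D^-$ be the upper and lower components of $D\setminus\alpha$. Distances and balls still refer to $d$.

*Step 2: the family $\Gamma_0$ of arcs in $D$ that meet both $D^+$ and $D^-$ is null.* It is the union of the families $\Gamma_j$, $j\ge1$, of arcs in $D$ that meet both $\{\operatorname{Im}z>1/j\}$ and $\{\operatorname{Im}z<-1/j\}$.

Every embedding close enough to the thick one stays in the strip $|\operatorname{Im}z|<1/j$ and crosses the square from left to right. Every $\beta\in\Gamma_j$ joins the top of the square to the bottom once we add two vertical segments outside that strip. So every such embedding meets every $\beta\in\Gamma_j$. By thickness and Lemma 4, $\Gamma_j$ is null.

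*Step 3: there is room on both sides of $\alpha$ at every small scale.* Consider the continuous map
$$\Phi=\big(\operatorname{dist}(\cdot,\alpha_1),\operatorname{dist}(\cdot,\alpha_2)\big):Z\to[0,\infty)^2 .$$
It vanishes only at $x$. It sends $[0,1]$ into one coordinate axis and $[-1,0]$ into the other. It sends the other three sides of the rectangle $D^\pm$ to a path in the quadrant that joins the two axes and avoids the origin.

So for all small $r$ the loop $\Phi|_{\partial D^\pm}$ has winding number $\pm1$ about $(r,r)$. Hence there are points $y^\pm\in D^\pm$ with $\Phi(y^\pm)=(r,r)$. Apply (2) to the points of $\alpha_1$ and $\alpha_2$ nearest to $y^\pm$. For small $r$ this gives
$$d(y^\pm,x)\le(2K+1)r,\qquad B(y^\pm,r)\subset D\setminus\alpha .$$

*Step 4: magnify.* Take $r_k\to0$, the corresponding points $y_k^\pm$, and $g_k=g_{x,r_k}$. By (Z2), $\operatorname{diam}g_k(Z\setminus D)\to0$. Pass to a subsequence so that these sets converge to a point $q$, and so that $g_ky_k^\pm\to z^\pm$.

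By (Z3), the points $z^\pm$ have connected open neighbourhoods $U^\pm$ such that, for all large $k$,
$$y_k^\pm\in g_k^{-1}U^\pm\subset B(y_k^\pm,r_k)\subset D\setminus\alpha .$$
Connectedness gives $g_k^{-1}U^\pm\subset D^\pm$. In particular $U^+$ and $U^-$ are disjoint.

An arc of $\Gamma(U^+,U^-)$ that misses $q$ lies in $g_kD$ for large $k$, and then it belongs to $g_k\Gamma_0$. These countably many families are null by Step 2 and Lemma 3. The arcs through $q$ are null by Lemma 4. ∎

The last lemma is essentially the statement of [3, Lemma 4.2]. We prove it by a direct porosity argument.

**Lemma 6.** *If $\Gamma(U,V)$ is null for some disjoint nonempty open sets $U,V$, then the family of all arcs is null.*

*Proof.* By (G3) and compactness, finitely many translates $hV$, $h\in F$, cover $Z$. Choose $R\ge1$ so that $\omega(2/R)$ is less than a Lebesgue number of this cover. Choose $c>0$ so that each $hU$, $h\in F$, contains a ball of radius $\omega(c)$. Fix $\varepsilon>0$ and put
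$$\Omega=\bigcup\{kU:\ k\in G,\ \operatorname{diam}(Z\setminus kV)<\varepsilon\}.$$

Let $x\in Z$, let $r<\min(1/4,\varepsilon/(2R))$, and put $g=g_{x,r}$. By (Z2), $g(Z\setminus B(x,Rr))\subset hV$ for some $h\in F$. With $k=g^{-1}h$ we get
$$kU\subset Z\setminus kV\subset B(x,Rr).$$
So $kU\subset\Omega\cap B(x,Rr)$. By (Z1), $kU$ contains a ball of radius $cr$. Thus $Z\setminus\Omega$ has no point of density, and $\mu(Z\setminus\Omega)=0$ by Lebesgue's density theorem.

An arc of diameter at least $\varepsilon$ either lies in $Z\setminus\Omega$ or belongs to $k\Gamma(U,V)$ for some $k\in G$. By Lemma 3 and the countability of $G$, these arcs form a null family. Take the union over $\varepsilon=1/j$. ∎

## 4. Proof of Proposition B

Proposition B is a case of the theorem of Keith and Laakso [9]; compare [3, Corollary 1.6]. The plan of multiplying weights across scales and smoothing them between neighbours comes from [9, 5]; see also [10, 12]. We bound the new metric from below by constructing test functions, which avoids any analysis of paths in a hyperbolic filling.

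In this section the family of all arcs is assumed null. We first construct cut-off functions of small energy, by the usual argument comparing modulus and capacity (compare [8]). Write $\operatorname{osc}_Bf=\sup_Bf-\inf_Bf$.

**Lemma 7.** *For every $\varepsilon>0$ there is $\theta>0$ with the following property. For $x\in Z$ and $0<r\le1/4$ there are a function $\varphi:Z\to[0,1]$ and a measure $\nu$ of mass at most $\varepsilon$ such that*

* *$\varphi=1$ on $B(x,r)$ and $\varphi=0$ off $B(x,2r)$;*
* *$(\operatorname{osc}_B\varphi)^Q\le\nu(B)$ for every ball $B$ of radius at most $\theta r$.*

*Proof.* Let $\rho\ge1$ be a lower semicontinuous witness for all arcs. Choose continuous functions $\rho_j\geq1$ increasing to $\rho$. A *$j$-chain* is a sequence $z_0,\dots,z_m$ with $d(z_i,z_{i+1})\le1/j$. Its *cost* is $\sum_i\rho_j(z_i)\,d(z_i,z_{i+1})$.

Fix $M>0$, and let $c_1$ be the constant in (Z3). We claim that for some $j$, every $j$-chain with $d(z_0,z_m)\ge c_1$ costs at least $M$.

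If not, choose a counterexample for each $j$. Its length $L_j=\sum_i d(z_i,z_{i+1})$ is less than $M$. Let $\gamma_j:[0,M]\to Z$ spend time $d(z_i,z_{i+1})$ at each $z_i$ in turn, and then stay at $z_m$. We have $d(\gamma_j(s),\gamma_j(t))\le|s-t|+1/j$. By the Arzelà–Ascoli argument, along a subsequence $L_j\to L$ and $\gamma_j$ converges uniformly to a 1-Lipschitz path $\gamma$ with $\gamma(0)\neq\gamma(L)$. For every $k$ we get $\int_0^L\rho_k(\gamma(t))\,dt\le M$, so the same holds for $\rho$. Then $\gamma([0,L])$ contains an arc $\beta$ with $\int_\beta\rho\le M$. This contradiction proves the claim.

Fix such a $j$ and put $g=g_{x,r}$. Let $C(y)$ be the infimal cost of a $j$-chain from $g(Z\setminus B(x,2r))$ to $gy$, and let $\varphi=\min(1,C/M)$. The first property follows from the claim and (Z3).

Choose $\theta$ so that $\omega(4\theta)\le\min(1/4,1/j)$, and so that $\rho_j$ varies by at most a factor 2 on sets of diameter at most $\omega(4\theta)$. If $B$ has radius at most $\theta r$, then (Z1) and Lemma 2 give
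$$(\operatorname{osc}_B\varphi)^Q\le\Big(\frac2M\operatorname{diam}(gB)\inf_{gB}\rho\Big)^Q\lesssim M^{-Q}\int_{gB}\rho^Q\,d\mu .$$
The right side, with its implied constant, defines $\nu$. Its mass is at most $\varepsilon$ if $M$ is large enough, independently of $x$ and $r$. ∎

**Proof of Proposition B.** Let $\varepsilon>0$ be small, to be fixed in Step 1. Put
$$a=\min(\varepsilon,\theta/4,1/6),\qquad r_n=a^n,\qquad X_n=N_{r_n}.$$
We regard the nets $X_n$ as disjoint index sets. For $n\ge1$ and $v\in X_n$, let $\varphi_v$ be the function of Lemma 7 for $B(v,r_n)$. For $v\in X_0$ let $\varphi_v\equiv1$.

*Step 1: weights.* In this step the implied constants are independent of $\varepsilon$ and $a$. For $u\in X_{n+1}$ put
$$\sigma(u)=a^2+6\sum_{v\in X_n}\operatorname{osc}_{B(u,4r_{n+1})}\varphi_v .$$
A ball $B(x,2r_n)$ contains $\lesssim a^{-Q}$ points $u\in X_{n+1}$. Only boundedly many $v$ contribute to their sums, and the balls $B(u,4r_{n+1})$ have bounded overlap. So Lemma 7 gives
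$$\sum_{u\in X_{n+1}\cap B(x,2r_n)}\sigma(u)^Q\lesssim a^Q+\varepsilon\lesssim\varepsilon.\tag{3}$$
In particular $\sigma\le1/2$ if $\varepsilon$ is small.

Define functions on $Z$ by $w_0\equiv1$ and
$$w_{n+1}(y)=\max_{u\in X_{n+1}}\sigma(u)\,w_n(u)\,e^{-d(y,u)/r_{n+1}}.$$
The number $w_n(y)$ will be the new size of $B(y,r_n)$. We claim that for small $\varepsilon$ there is $p\in(0,Q)$ such that, for all $n$ and all $x,y,z\in Z$:

* **(W1)** $w_n(y)\le e^{d(y,z)/r_n}\,w_n(z)$;
* **(W2)** $e^{-2}a^2\,w_n(y)\le w_{n+1}(y)\le\frac12w_n(y)$;
* **(W3)** $\sum_{u\in X_{n+1}\cap B(x,r_n)}w_{n+1}(u)^p\le\frac12w_n(x)^p$.

Property (W1) is immediate from the definition. It implies
$$\frac{w_{n+1}(y)}{w_n(y)}\le\max_{u\in X_{n+1}}\sigma(u)\,e^{-d(y,u)/(2r_{n+1})},\tag{4}$$
which gives the upper bound in (W2). For the lower bound, use a point $u\in X_{n+1}$ with $d(y,u)<r_{n+1}$.

For (W3), raise (4) to the power $Q\ge2$ and sum over $y\in X_{n+1}\cap B(x,r_n)$. Regularity gives $\sum_{y\in X_{n+1}}e^{-d(y,u)/r_{n+1}}\lesssim1$. So by (3), the points $u\in B(x,2r_n)$ contribute $\lesssim\varepsilon$. The remaining $u$ have $d(y,u)\ge r_n$, so the maximum over them contributes $\lesssim a^{-Q}e^{-1/a}\lesssim\varepsilon$ in total. Using (W1), we obtain
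$$\sum_{y\in X_{n+1}\cap B(x,r_n)}\Big(\frac{w_{n+1}(y)}{w_n(x)}\Big)^Q\lesssim\varepsilon .$$
Fix $\varepsilon$ so that this sum is at most $1/4$. Each ratio in it is at least $e^{-3}a^2$, so (W3) holds for $p<Q$ close enough to $Q$. From now on constants may depend on $a$.

*Step 2: the metric.* Write $O_kf(y)=\operatorname{osc}_{B(y,3r_k)}f$, and define
$$d'(x,y)=\sup\big\{|f(x)-f(y)|:\ f:Z\to\mathbb R,\ O_kf\le w_k\text{ on }Z\text{ for all }k\ge0\big\}.$$
This is symmetric and satisfies the triangle inequality. We claim that
$$d'(x,y)\asymp w_n(x)\qquad\text{when }r_{n+1}<d(x,y)\le r_n.\tag{5}$$
The upper bound is immediate. For the lower bound we use the averaging operators
$$A_kf=\sum_{v\in X_k}f(v)\,\psi_v,\qquad \psi_v=\varphi_v\Big/\sum_{v'\in X_k}\varphi_{v'}.$$
The denominator is at least 1, so $\sum_v|\psi_v(z)-\psi_v(z')|\le2\sum_v|\varphi_v(z)-\varphi_v(z')|$ for all $z,z'$. The key property is
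$$O_kf\le w_k\quad\Longrightarrow\quad |A_kf-f|\le w_k\ \text{ and }\ O_{k+1}(A_kf)\le w_{k+1}.\tag{6}$$

The first conclusion holds because $A_kf(z)$ is an average of values of $f$ on $B(z,2r_k)$. For the second, given $z$, choose $u\in X_{k+1}$ with $d(z,u)<r_{k+1}$. If $\psi_v$ is nonzero somewhere on $B(u,4r_{k+1})$, then $d(u,v)<3r_k$, and so $|f(v)-f(u)|\le w_k(u)$. Writing $A_kf-f(u)=\sum_v(f(v)-f(u))\psi_v$, we get
$$O_{k+1}(A_kf)(z)\le\operatorname{osc}_{B(u,4r_{k+1})}A_kf\le\tfrac13\sigma(u)\,w_k(u)\le w_{k+1}(z).$$
This proves (6).

Now let $x,y,n$ be as in (5), and put $m=n+2$. Define
$$f_m=e^{-6}w_m(x)\,\mathbf 1_{B(x,3r_m)},\qquad f_{k+1}=A_kf_k\quad(k\ge m).$$
By (W1), $O_mf_m\le w_m$. By (6) and (W2), the $f_k$ converge to a function $f$ with $|f-f_k|\le2w_k$. Using (W1) again, $O_kf\le(1+4e^3)w_k$ for $k\ge m$.

Since $\sum_{k\ge m}2r_k<3r_m$, each value $f(z)$ is a limit of averages of values of $f_m$ on $B(z,3r_m)$. Hence $0\le f\le f(x)=e^{-6}w_m(x)$, and $f$ vanishes off $B(x,6r_m)$. In particular $f(y)=0$.

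For $k<m$, the oscillation $O_kf(z)$ therefore vanishes unless $d(x,z)<4r_k$. In that case it is at most $e^{-6}w_k(x)\le w_k(z)$. So $f/(1+4e^3)$ is allowed in the definition of $d'$, and $d'(x,y)\gtrsim w_{n+2}(x)\gtrsim w_n(x)$. This proves (5).

Thus $d'$ is a metric. By (5) and (W2), there is $\kappa\ge1$ such that $d(x,y)\le t\,d(x,z)$ implies $d'(x,y)\lesssim\max(t^\kappa,t^{1/\kappa})\,d'(x,z)$. So $d'$ is quasisymmetric to $d$.

*Step 3: the dimension.* Let $S$ be a finite set with at least two points that is $s$-separated for $d'$. We show that
$$\#S\cdot s^p\lesssim(\operatorname{diam}_{d'}S)^p.$$
This says that $d'$ has Assouad dimension at most $p<Q$.

Call $u\in X_{n+1}$ a *child* of $v\in X_n$ if $d(u,v)<r_n$. Every point of $X_{n+1}$ has a parent. Give $v\in X_n$ the mass $w_n(v)^p$. By (W3), the total mass of the proper descendants of $v$ is at most the mass of $v$.

Choose $x,x'\in S$ realizing $\operatorname{diam}_dS$, and $k$ with $r_{k+1}<d(x,x')\le r_k$. By (5), $w_k(x)\lesssim\operatorname{diam}_{d'}S$.

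For $y\in S$, choose $n\ge k$ with $r_{n+1}<\operatorname{dist}_d(y,S\setminus\{y\})\le r_n$. Then choose $u_y\in X_{n+2}$ with $d(y,u_y)<r_{n+2}$. The map $y\mapsto u_y$ into the disjoint union of the nets is injective, because $2r_{n+2}<r_{n+1}$. By (5), (W1) and (W2), each $u_y$ has mass $\gtrsim s^p$.

Finally, each $u_y$ descends from a point of $X_k\cap B(x,3r_k)$. There are boundedly many such points, and by (W1) each has mass $\lesssim w_k(x)^p$. Hence $\#S\cdot s^p\lesssim w_k(x)^p$, as required. ∎
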